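\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\Bad}{\mathbf{Bad}}

\begin{document}

\title[A short proof of the lacunary dispersion bound]{A short proof of the dispersion bound for dilated lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lacunary sequences, dispersion, Fourier decay, Littlewood conjecture}

\begin{abstract}
Stefanescu proved that the first $N$ dilates $a_n\alpha$ of a lacunary sequence leave no gap modulo one longer than $(\log N)^{2+\varepsilon}/N$, for large $N$ and almost all $\alpha$ with respect to any measure with polynomial Fourier decay. We give a proof of about a page, which yields the correct order $(\log N)/N$, obtained recently by Peres and Yang with a block method. The Lebesgue case rests on an elementary induction over intervals. The general case follows from the same estimate by averaging over small translations. We also recover Stefanescu's existence theorems and the application to the inhomogeneous Littlewood problem.
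\end{abstract}

\maketitle

\section{Introduction}

This note concerns the largest gap between the dilates of a lacunary sequence on the circle $\T=\R/\Z$. Let $(a_n)_{n\in\N}$ be positive real numbers with $a_{n+1}\ge ra_n$ for some $r>1$. For $\alpha\in\R$, let $G_N(\alpha)$ be the greatest length of an open arc of $\T$ containing none of $a_1\alpha,\dots,a_N\alpha$. The main theorem of Stefanescu \cite[Theorems 2.3 and 2.4]{S} says that, for every $\varepsilon>0$ and every measure $\mu$ with polynomial Fourier decay,
\begin{equation}\label{eq:S}
G_N(\alpha)\le\frac{(\log N)^{2+\varepsilon}}{N}
\end{equation}
for $\mu$-almost all $\alpha$ and all $N\ge N_0(\alpha)$. A separate argument in \cite{S} produces one $\alpha$ with
\begin{equation}\label{eq:sharp}
G_N(\alpha)\ll\frac{\log N}{N}.
\end{equation}
We give a short, self-contained proof that \eqref{eq:sharp} holds for $\mu$-almost all $\alpha$. This contains both results.

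\medskip
The first bound of the form \eqref{eq:S}, with exponent $3+\varepsilon$, is due to Chow and Technau \cite{CT}. The exponent was lowered to $2+\varepsilon$ in \cite{S} and to $2$ in \cite{S2}. For integer sequences and Lebesgue measure, Peres and Yang \cite{PY1} showed that $(\log N)/N$ is the true order, with upper constant $(r+1)/(r-1)$. In \cite{PY2} they proved that $NG_N(\alpha)/\log N\to1$ almost everywhere, for all real lacunary sequences and all measures with polynomial Fourier decay. For the application to Littlewood's problem, a rate better than the one coming from \eqref{eq:sharp} was found by Hauke, Shubin, Stefanescu and Zafeiropoulos \cite{HSSZ}. Our contribution is therefore the proof and not the bound. We do not recover the constant $1$ or the lower bound of \cite{PY2}.

\medskip
The task is to bound the measure of the set of $\alpha$ whose dilates all miss a given arc. Earlier proofs first arrange some approximate independence. In \cite{S}, the sequence is thinned, depending on $N$, until it satisfies no linear relation with small coefficients. An exponential moment of a truncated Fourier series is then estimated by orthogonality. The thinning costs a logarithm. In \cite{PY1,PY2}, the indices are cut into blocks separated by buffers. Pair correlations and a second moment bound are used inside each block, and mixing estimates link the blocks.

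Our proof needs no independence, correlation or moment estimates. It consists of two observations.
\begin{enumerate}
\item The $\alpha$ whose first $n$ dilates miss an arc of length $\delta$ form a union of intervals. Add $\delta/a_{n+1}$ to the length of each interval. Then the total contracts by the factor $1-(1-1/r)\delta$ at \emph{every} step (Lemma \ref{lem:avoid}).
\item The $\mu$-integral of an absolutely convergent trigonometric series hardly changes under a small translation. It is therefore controlled by Lebesgue averages over short intervals, whatever the frequencies are (Lemma \ref{lem:shift}).
\end{enumerate}

Several ingredients have precedents. Following the surviving set from one scale to the next is the approach of Peres and Schlag \cite{PS} and of \cite{PY1}. Controlling mass and boundary together is familiar from the Lasota--Yorke inequality \cite{LY} and from growth lemmas in hyperbolic dynamics. Averages over short translations are used, block by block, in \cite{PY2}. Working with the indices $N<n\le2N$, so that the Fourier decay at $a_N$ outweighs the size of an expanded product, is taken from \cite[Section 6]{S}. We are not aware of an earlier appearance of the one-step contraction in Lemma \ref{lem:avoid}.

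\section{Main Results}

\begin{defin}
A sequence $(a_n)_{n\in\N}$ of positive real numbers is \emph{lacunary} with \emph{growth factor} $r>1$ if $a_{n+1}\ge ra_n$ for all $n$. We write $\theta:=1-1/r$.
\end{defin}

The first theorem is an explicit form of \cite[Theorem 2.1]{S}.

\begin{thm}\label{thm:exist}
Let $(a_n)$ be lacunary with growth factor $r$, and let $N\in\N$. Every interval of length $1/a_1$ contains an $\alpha$ with
\[
G_N(\alpha)\le\frac{r}{r-1}\cdot\frac{\log(2N)}{N}+\frac1N .
\]
\end{thm}

The second contains \cite[Theorem 2.3]{S}. It also provides a single $\alpha$ that works for all large $N$, which is \cite[Theorem 2.2]{S}.

\begin{thm}\label{thm:leb}
Let $(a_n)$ be lacunary with growth factor $r$. For Lebesgue almost all $\alpha\in\R$,
\[
\limsup_{N\to\infty}\frac{NG_N(\alpha)}{\log N}\le\frac{r}{r-1}.
\]
\end{thm}

The third is the main theorem. Its whole proof is Lemma \ref{lem:avoid} together with Section \ref{sec:mu}.

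\begin{thm}\label{thm:mu}
Let $(a_n)$ be lacunary with growth factor $r$. Let $\mu$ be a Borel probability measure on $\R$ such that, for some $C>0$ and $0<\Upsilon\le1$,
\begin{equation}\label{eq:decay}
|\widehat\mu(\xi)|\le C(1+|\xi|)^{-\Upsilon}\qquad(\xi\in\R).
\end{equation}
Put $l:=\lceil\log6/(\Upsilon\log r)\rceil$. Then for $\mu$-almost all $\alpha$ there is an $N_0(\alpha)$ such that
\[
G_N(\alpha)\le25\,l\,\frac{\log N}{N}\qquad\text{for all }N\ge N_0(\alpha).
\]
\end{thm}

A nonzero finite measure can be normalized, and $\Upsilon$ can always be decreased. Hence Theorem \ref{thm:mu} gives \eqref{eq:S} in the full generality of \cite[Theorem 2.4]{S}.

For the application, let $\Bad:=\{\alpha\in\R:\inf_{n\in\N}n\|n\alpha\|>0\}$. Let $\mathcal L$ be the set of irrationals whose continued fraction denominators $q_k$ satisfy $\sup_{k\ge1}(\log q_k)/k<\infty$. The next statement implies \cite[Theorem 2.5]{S}, where the numerator on the right is $(\log\log n)^{2+\varepsilon}$.

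\begin{thm}\label{thm:little}
Let $\beta\in\mathcal L$ and $\zeta\in\R$. There is a set $E\subseteq\Bad$ of Hausdorff dimension $1$ with the following property. For each $\alpha\in E$ there is a $c>0$ such that, for every $\eta\in\R$, infinitely many $n\in\N$ satisfy
\[
n\,\|\alpha n-\eta\|\,\|\beta n-\zeta\|\le c\,\frac{\log\log n}{\log n}.
\]
\end{thm}

Notation: $\lambda$ is Lebesgue measure, $|J|$ is the length of an interval $J$, and $\|x\|$ is the distance from $x$ to $\Z$. We put $e(x):=e^{2\pi ix}$ and $\widehat\mu(\xi):=\int e(-\xi\alpha)\,d\mu(\alpha)$. Membership of a real number in an arc of $\T$ is understood modulo one. We write $X\ll Y$ if $X$ is at most a constant multiple of $Y$.

\section{Small gaps for a well-chosen dilation factor. Proof of Theorem \ref{thm:exist}.}

All four theorems rest on the following estimate.

\begin{lem}\label{lem:avoid}
Let $(a_n)$ be lacunary with growth factor $r$. Let $I\subset\T$ be a closed arc of length $\delta\in(0,1)$, and let $J\subset\R$ be a bounded interval. Then for all $N\in\N$,
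\[
\lambda\{\alpha\in J:\ a_n\alpha\notin I\text{ for all }n\le N\}\le\Bigl(|J|+\frac{\delta}{a_1}\Bigr)(1-\theta\delta)^N .
\]
\end{lem}

\begin{proof}
Put $E_0:=J$ and $E_n:=\{\alpha\in E_{n-1}:a_n\alpha\notin I\}$. Each $E_n$ is a finite union of intervals. Define
\[
W_n:=\sum_{V}\Bigl(|V|+\frac{\delta}{a_{n+1}}\Bigr),
\]
where $V$ runs over the connected components of $E_n$. Since $\lambda(E_N)\le W_N$ and $W_0=|J|+\delta/a_1$, it suffices to show that $W_n\le(1-\theta\delta)W_{n-1}$.

The set $\{\alpha\in\R:a_n\alpha\in I\}$ consists of ``holes'' of length $\delta/a_n$, repeated with period $1/a_n$. Removing them from a component $U$ of $E_{n-1}$ leaves components $V_1,\dots,V_k$ of $E_n$, where $k\ge0$. Any two neighbouring $V_i$ are separated by a whole hole lying in $U$. Thus
\begin{equation}\label{eq:split}
\sum_{i=1}^k\Bigl(|V_i|+\frac{\delta}{a_n}\Bigr)\le|U|+\frac{\delta}{a_n}.
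\end{equation}
Each $V_i$ lies between two consecutive holes, so $|V_i|+\delta/a_n\le1/a_n$. Together with $1/a_{n+1}\le(1-\theta)/a_n$, this gives
\begin{equation}\label{eq:contract}
|V_i|+\frac{\delta}{a_{n+1}}\le|V_i|+\frac{\delta}{a_n}-\frac{\theta\delta}{a_n}\le(1-\theta\delta)\Bigl(|V_i|+\frac{\delta}{a_n}\Bigr).
\end{equation}
Now sum \eqref{eq:contract} over $i$, apply \eqref{eq:split}, and sum over $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $0<\delta<1$. An open arc longer than $\delta+1/N$ contains one of the $N$ arcs $[j/N,\,j/N+\delta]$. So for every bounded interval $J$, Lemma \ref{lem:avoid} gives
\begin{equation}\label{eq:tail}
\lambda\Bigl\{\alpha\in J:\ G_N(\alpha)>\delta+\frac1N\Bigr\}\le N\Bigl(|J|+\frac{\delta}{a_1}\Bigr)e^{-\theta\delta N}.
\end{equation}
Take $|J|=1/a_1$ and $\delta=\log(2N)/(\theta N)$. If this $\delta$ is at least $1$, the theorem is trivial. Otherwise the right side of \eqref{eq:tail} equals $(1+\delta)|J|/2$, which is less than $|J|$.
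\end{proof}

\section{Lebesgue almost all dilation factors. Proof of Theorem \ref{thm:leb}.}

\begin{proof}[Proof of Theorem \ref{thm:leb}]
Fix a bounded interval $J$ and $k\in\N$. For large $N$, apply \eqref{eq:tail} with $\delta=(1+2/k)(\log N)/(\theta N)$. The right side is $O(N^{-2/k})$, which is summable along $N=m^k$, $m\in\N$. By the Borel--Cantelli lemma, almost all $\alpha\in J$ satisfy
\[
\limsup\frac{NG_N(\alpha)}{\log N}\le\frac{1+2/k}{\theta}
\]
along this subsequence. Since $G_N(\alpha)$ is non-increasing in $N$ and $(m+1)^k/m^k\to1$, the same bound holds along all $N$. Finally let $k\to\infty$, and cover $\R$ by countably many $J$.
\end{proof}

\section{Measures with Fourier decay. Proof of Theorem \ref{thm:mu}.}\label{sec:mu}

Lemma \ref{lem:avoid} remains effective on intervals as short as the first period $1/a_1$. The next lemma converts such local information into a bound for $\mu$.

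\begin{lem}\label{lem:shift}
Let $\mu$ be as in Theorem \ref{thm:mu}. Let $F(\alpha)=\sum_jc_je(\xi_j\alpha)$ be real-valued, where the $\xi_j$ are any real numbers, not necessarily distinct, and $\sum_j|c_j|\le A$. Then for every $h>0$,
\[
\int F\,d\mu\le\sup_{\alpha\in\R}\frac1h\int_0^hF(\alpha+u)\,du+2\pi CAh^{\Upsilon}.
\]
\end{lem}

\begin{proof}
We have $|1-e(y)|\le2\pi\min(1,|y|)\le2\pi|y|^\Upsilon$, and $|\xi|^\Upsilon|\widehat\mu(-\xi)|\le C$ by \eqref{eq:decay}. Hence, for $0\le u\le h$,
\[
\int\bigl(F(\alpha)-F(\alpha+u)\bigr)\,d\mu(\alpha)\le\sum_j|c_j|\,|1-e(\xi_ju)|\,|\widehat\mu(-\xi_j)|\le2\pi CAh^\Upsilon .
\]
Average over $u\in[0,h]$ and use Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
Put $b_n:=a_{ln}$. By the choice of $l$, we have $b_{n+1}/b_n\ge6^{1/\Upsilon}\ge6$. Let $K$ be an integer so large that $\delta:=4(\log K)/K$ lies in $(0,1/3)$.

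\smallskip
\textbf{Step 1: One target.}
On $\T$ consider the classical trapezoid
\[
g:=\delta^{-1}\,\mathbf 1_{[-\delta,\delta]}*\mathbf 1_{[-\delta/2,\delta/2]}.
\]
It is continuous and takes values in $[0,1]$. It equals $1$ for $\|x\|\le\delta/2$ and $0$ for $\|x\|\ge3\delta/2$. By Cauchy--Schwarz and Parseval, its Fourier coefficients satisfy $\sum_{k\in\Z}|\widehat g(k)|\le\delta^{-1}\sqrt{2\delta}\sqrt\delta<2$. For $t\in\T$ put
\[
F(\alpha):=\prod_{K<n\le2K}\bigl(1-g(b_n\alpha-t)\bigr).
\]
Multiplying out the Fourier series of the $K$ factors shows that $F$ has the form required in Lemma \ref{lem:shift}, with $A=3^K$. We take $h:=1/b_{K+1}$, so that $h^\Upsilon\le b_1^{-\Upsilon}6^{-K}$.

We have $0\le F\le1$. Moreover $F(\alpha)=0$ unless all the $b_n\alpha$ with $K<n\le2K$ miss the arc $[t-\delta/2,t+\delta/2]$. Apply Lemma \ref{lem:avoid} to the sequence $(b_{K+n})_{n\in\N}$, with growth factor $6$. For every $\alpha$ it gives
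\[
\frac1h\int_0^hF(\alpha+u)\,du\le(1+\delta)e^{-5\delta K/6}\le2K^{-3}.
\]
On the set
\[
B_{K,t}:=\{\alpha\in\R:\ \|b_n\alpha-t\|\ge3\delta/2\text{ for all }K<n\le2K\}
\]
we have $F=1$. Lemma \ref{lem:shift} therefore yields
\begin{equation}\label{eq:B}
\mu(B_{K,t})\le\int F\,d\mu\le2K^{-3}+2\pi Cb_1^{-\Upsilon}2^{-K}.
\end{equation}

\smallskip
\textbf{Step 2: All targets.}
By \eqref{eq:B}, the series $\sum_K\sum_{j=1}^K\mu(B_{K,j/K})$ converges. By the Borel--Cantelli lemma, for $\mu$-almost all $\alpha$ and all large $K$, each point $j/K$ lies within $3\delta/2$ of some $b_n\alpha$ with $n\le2K$. Every point of $\T$ is then within $3\delta/2+1/(2K)$ of such a dilate, so
\[
G_{2lK}(\alpha)\le3\delta+\frac1K=\frac{12\log K+1}{K}.
\]
Taking $K=\lfloor N/(2l)\rfloor$, we obtain $G_N(\alpha)\le G_{2lK}(\alpha)\le(24\,l+o(1))(\log N)/N$ as $N\to\infty$.
\end{proof}

\section{Application to the inhomogeneous Littlewood problem. Proof of Theorem \ref{thm:little}.}

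The deduction in this section is known and is included for completeness. It follows \cite{CT,S} and goes back to Pollington and Velani \cite{PV}. The existence of a sequence as in Step 1 is due to Chow and Zafeiropoulos \cite{CZ}. We quote one result, which is used only here.

\begin{thm}[Kaufman \cite{K}; see also \cite{QR}]\label{thm:kaufman}
For every $\varrho\in(0,1)$ there is a Borel probability measure $\mu$, supported on a compact subset of $\Bad$, which satisfies \eqref{eq:decay} for some $C,\Upsilon>0$ and has $\mu(J)\ll|J|^\varrho$ for all intervals $J$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:little}]
\textbf{Step 1: The sequence.}
Let $m\in\N$, and let $p/q$ be the convergent of $\beta$ with $q=q_{4m}$. Since $p$ and $q$ are coprime, there is an integer $a_m\in[q,2q)$ with $\|a_mp/q-\zeta\|\le1/(2q)$. As $|\beta-p/q|\le q^{-2}$,
\begin{equation}\label{eq:beta}
a_m\|\beta a_m-\zeta\|\le2q\Bigl(\frac1{2q}+\frac2q\Bigr)=5.
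\end{equation}
From $q_{k+2}\ge2q_k$ we get $a_{m+1}\ge4q_{4m}\ge2a_m$. Together with $\beta\in\mathcal L$, this shows that $m\ll\log a_m\ll_\beta m$.

\smallskip
\textbf{Step 2: The set $E$.}
Let $E$ be the set of $\alpha\in\Bad$ such that $G_N(\alpha)\ll_\alpha(\log N)/N$ as $N\to\infty$, for this sequence. By Theorem \ref{thm:mu}, $E$ has full measure for each measure in Theorem \ref{thm:kaufman}. The mass distribution principle gives $\dim_HE\ge\varrho$ for all $\varrho<1$, so $\dim_HE=1$.

Let $\alpha\in E$ and $\eta\in\R$. For large $N$, the arc $(\eta,\eta+G_N(\alpha)]$ contains some $a_m\alpha$ with $m=m(N)\le N$, and then $0<\|a_m\alpha-\eta\|\le G_N(\alpha)$. Since $G_N(\alpha)\to0$, this forces $m(N)\to\infty$. Hence, for large $N$,
\[
\|a_m\alpha-\eta\|\ll_\alpha\frac{\log N}{N}\le\frac{\log m}{m}\ll_\beta\frac{\log\log a_m}{\log a_m},
\]
with constants independent of $\eta$. Multiplying by \eqref{eq:beta} shows that the infinitely many integers $n=a_{m(N)}$ are solutions.
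\end{proof}

\end{document}
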